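\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\rest}{{\restriction}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cc}{\mathfrak c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mlem}[theorem]{Main Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A nonpseudocompact space without $\omega$-far points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D40, 03E35; Secondary: 54A35}

\begin{document}

\begin{abstract}
Consistently, there is a nonpseudocompact Tychonoff space $X$ without
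isolated points such that every point of $\beta X$ is in the closure of a
countable closed discrete subset of $X$. Hence van Douwen's problem on
$\omega$-far points is independent of ZFC. If $2^{\aleph_0}<\aleph_\omega$,
no such space is normal.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A point of $\beta X\setminus X$ is an \emph{$\omega$-far point} of $X$ if it
is not in the closure of any countable closed discrete subset of $X$. A space
is \emph{crowded} if it has no isolated points. Our main result is this.

\begin{theorem}\label{main}
If ZFC is consistent, then so is the existence of a crowded, c.c.c.,
nonpseudocompact Tychonoff space with no $\omega$-far point.
\end{theorem}

The problem whether every crowded nonpseudocompact space has an $\omega$-far
point goes back to van Douwen \cite{vD1}; see also Dow and van Mill
\cite{DvM}. Van Mill \cite{vM} proved that the answer is positive under
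Martin's Axiom. So the problem is independent of ZFC.

In ZFC, a crowded space is known to have an $\omega$-far point in each of the
following cases: it is normal and not Lindel\"of, or metrizable and not compact
\cite{vD1}; it is nonpseudocompact and of countable $\pi$-weight
\cite{CS,vD2}; it is nonpseudocompact and either nowhere c.c.c.\ or nowhere
of weight $\le\cc$ \cite{vM}; it is normal, noncompact and nowhere of
cardinality $\le\cc$ \cite{DvM}.

The closest negative result is due to Dow \cite{D2}. Consistently, there is a
noncompact, separable, $\sigma$-compact space such that every point of its
remainder is a limit of a countable discrete set of nonisolated points. Those
discrete sets are not required to be closed.

In Section 2 we show that if $\cc<\aleph_\omega$, then every crowded
noncompact \emph{normal} space has an $\omega$-far point. We do not decide the
normal case when $\cc>\aleph_\omega$.

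\medskip
\noindent{\bf Notation:}\quad Spaces are Tychonoff, and $\cc=2^{\aleph_0}$.
We identify $\mathcal P(\omega_2)$ with the cube $2^{\omega_2}$. A
\emph{pattern} is a nonempty finite partial function $\sigma$ from $\omega_2$
to $\{0,1\}$ which has value $1$ at $\tp(\sigma)=\max\dom\sigma$. A set
$z\subseteq\omega_2$ \emph{matches} $\sigma$ if its characteristic function
extends $\sigma$. In forcing, $q\le p$ means that $q$ is stronger.

\section{Proof of Theorem \ref{main}}

Throughout this section $\rho$ assigns a countable ordinal
$\rho(\gamma,\delta)$ to each pair $\gamma<\delta<\omega_2$, so that:
\begin{enumerate}
\item[$(\rho1)$] $\{\gamma<\delta:\rho(\gamma,\delta)\le\eta\}$ is countable
for all $\delta<\omega_2$ and $\eta<\omega_1$;
\item[$(\rho2)$] $\rho(\gamma,\delta)\le
\max\{\rho(\gamma,\gamma'),\rho(\gamma',\delta)\}$ for
$\gamma<\gamma'<\delta$;
\item[$(\rho3)$] $\rho(\gamma,\gamma')\le
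\max\{\rho(\gamma,\delta),\rho(\gamma',\delta)\}$ for
$\gamma<\gamma'<\delta$.
\end{enumerate}
By a theorem of Todorcevic \cite[\S7.3]{T}, such a function exists if
$\square_{\omega_1}$ holds. It keeps these properties in c.c.c.\ extensions.

\begin{definition}\label{blocks}
\begin{enumerate}
\item A \emph{block} is a pair $b=(\beta,\theta)$ with $\beta<\omega_2$ and
$\theta\le\omega_1$. Its \emph{height} is $\beta$, and
\[M_b=\{\gamma<\beta:\rho(\gamma,\beta)\le\theta\}.\]
The block is \emph{long} if $\theta=\omega_1$, in which case $M_b=\beta$.
Otherwise it is \emph{short}.
\item Fix sets $T_{b,i}$, for all blocks $b$ and $i<\omega$, and $T_b$, for
all short blocks $b$. We choose them pairwise disjoint and unbounded in
$\omega_2$, with no element below the height of $b$. For long $b$ let
$T_b=\emptyset$. The sets $T_b$ and $T_{b,i}$ are the \emph{tails} of $b$.
\item An \emph{array} is a family of sets $x^n_{b,i}$, for $n,i<\omega$ and
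all blocks $b$, such that
\[T_b\cup T_{b,i}\subseteq x^n_{b,i}\subseteq M_b\cup T_b\cup T_{b,i}.\]
We call $x^n_{b,i}$ an \emph{$n$-row}; its height is that of $b$. Let
$D^n_b=\{x^n_{b,i}:i<\omega\}$.
\end{enumerate}
\end{definition}

\begin{mlem}\label{ml}
Suppose that we have an array and that the following hold.
\begin{enumerate}
\item[(a)] $\cc\le\aleph_2$.
\item[(b)] For every $n$, every $n$-row $x$ and every block $b$, the set
$(x\cap M_b)\cup T_b$ is in the closure of $D^n_b$.
\item[(c)] Let $\Sigma^\alpha_n$, for $\alpha<\omega_2$ and $n<\omega$, be a
finite set of patterns, each of which has top $\ge\alpha$ and is matched by
no $n$-row of height $<\alpha$. Then there are $\alpha<\alpha'$ such that,
for every $n$, no $n$-row matches both a member of $\Sigma^\alpha_n$ and a
member of $\Sigma^{\alpha'}_n$.
\end{enumerate}
Then there is a crowded c.c.c.\ nonpseudocompact space $X$ such that every
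point of $\beta X$ is in the closure of a countable closed discrete subset
of $X$.
\end{mlem}

\begin{proof}
Let $K_n$ be the closure of the set of $n$-rows, and let $Y$ be the
topological sum of the $K_n$. By (b), the continuous map
$r_b(z)=(z\cap M_b)\cup T_b$ sends $K_n$ into $\cl D^n_b$. Applying this to
long blocks, we see that $K_n$ is closed under the truncations
$z\mapsto z\cap\alpha$, and that
\begin{equation}\label{Z}
Z^n_\alpha:=\{z\in K_n:z\subseteq\alpha\}\subseteq
\cl D^n_{(\alpha,\omega_1)}.
\end{equation}
So a nonempty basic open subset of $K_n$ meets $D^n_{(\alpha,\omega_1)}$ for
all large $\alpha<\omega_2$. These sets are countable and pairwise disjoint.
Hence $K_n$ is c.c.c.\ and crowded.

Fix $n$. Consider the pairs $(O_0,O_1)$ of countable unions of basic open
subsets of $K_n$ such that $\cl O_0\cap\cl O_1\ne\emptyset$. By (a) there are
at most $\aleph_2$ of them. Each pair depends on a countable set $M$ of
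coordinates, and for every $\beta>\sup M$ some short block $b$ of height
$\beta$ has $M\subseteq M_b$. So we can assign such blocks to the pairs in a
one-to-one way. If $b$ is assigned to $(O_0,O_1)$, choose
$z\in\cl O_0\cap\cl O_1$ and put $y^n_b=r_b(z)$. Since $r_b$ does not change
the coordinates in $M$, it maps each $O_j$ into itself. Thus
$y^n_b\in\cl O_0\cap\cl O_1$. For the remaining short blocks put
$y^n_b=r_b(\emptyset)$.

Let $X_n$ consist of the $n$-rows and the points $y^n_b$. Let
$X\subseteq Y$ be the sum of the $X_n$. It is dense in $Y$, so it is crowded,
c.c.c.\ and not pseudocompact.

\begin{claim}
$\beta X=\beta Y$.
\end{claim}

\noindent{\em Proof of the claim:}\quad It suffices to show that disjoint
zero-sets of $X_n$ have disjoint closures in $K_n$. Let $f:X_n\to[0,1]$ be
continuous, and suppose that the closures of $f^{-1}(0)$ and $f^{-1}(1)$
meet. By the c.c.c.\ there are countable unions $O_0,O_1$ of basic open sets
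such that $O_0\cap X_n$ is a dense subset of $\{f<1/3\}$ and $O_1\cap X_n$ is
a dense subset of $\{f>2/3\}$. The closures of $O_0$ and $O_1$ meet, so some
$y^n_b$ lies in both. As $X_n$ is dense, $f(y^n_b)\le1/3$ and
$f(y^n_b)\ge2/3$, a contradiction.
\medskip

Every point of $X_n$ contains an unbounded tail of its own block. If $b$ has
height $\beta$, then every point of $\cl D^n_b$ is contained in the union of
$\beta$ and the tails of $b$. Therefore
\begin{equation}\label{trace}
X_n\cap\cl D^n_b=
\begin{cases}
D^n_b&\text{if $b$ is long,}\\
D^n_b\cup\{y^n_b\}&\text{if $b$ is short.}
\end{cases}
\end{equation}
Also, a finite union of sets $D^n_b$ is discrete, since any large enough
coordinate in $T_{b,i}$ isolates $x^n_{b,i}$ in it.

Let $R^n_\alpha$ be the closure of the set of $n$-rows of height $<\alpha$,
and let
\[C^n_\alpha=Z^n_\alpha\cup
\{z\cap\delta:z\in R^n_\alpha,\ \delta\le\omega_2\}.\]
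This subset of $K_n$ is closed under truncations. It is compact, because
$(z,\delta)\mapsto z\cap\delta$ is continuous on
$2^{\omega_2}\times(\omega_2+1)$. Write $Z_\alpha,R_\alpha,C_\alpha$ for the
corresponding sums over $n$, which are closed subsets of $Y$.

As $Y$ is Lindel\"of and zero-dimensional, we may regard the points of
$\beta Y$ as ultrafilters of clopen subsets of $Y$.

\begin{claim}\label{cover}
Every $U\in\beta Y$ is in the closure of some $C_\alpha$.
\end{claim}

\noindent{\em Proof of the claim:}\quad Otherwise choose, for each $\alpha$,
a set $W_\alpha\in U$ disjoint from $C_\alpha$. Let $z\in W_\alpha\cap K_n$,
and let $\delta\le\omega_2$ be least with $z\cap\delta\notin C^n_\alpha$.
Then $\delta>\alpha$, and $\delta$ is not a limit since $C^n_\alpha$ is
closed. So $\delta=\gamma+1$, where $\gamma\ge\alpha$ and $\gamma\in z$.

Choose a finite set $S\ni\gamma$ such that no member of $C^n_\alpha$ agrees
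with $z\cap\delta$ on $S$. Let $\sigma$ be the characteristic function of $z$
restricted to $S\cap\delta$. It is a pattern with top $\gamma$. No
$c\in C^n_\alpha$ matches $\sigma$, for then $c\cap\delta$ would agree with
$z\cap\delta$ on $S$.

By compactness there are sets $\Sigma^\alpha_n$ as in (c) such that every
point of $W_\alpha\cap K_n$ matches a member of $\Sigma^\alpha_n$. For the
pair $\alpha<\alpha'$ given by (c), the open set $W_\alpha\cap W_{\alpha'}$
contains no row. So it is empty, a contradiction.
\medskip

Now let $U\in\beta Y$. If $U\in\cl Z_\alpha$ for some $\alpha$, then by
\eqref{Z} it is in the closure of $\bigcup_nD^n_{(\alpha,\omega_1)}$. This
set is closed and discrete in $X$ by \eqref{trace}, and we are done. So
assume that $U$ is in the closure of no $Z_\alpha$, and fix $\alpha$ with
$U\in\cl C_\alpha$.

We have $U\in\cl R_\alpha$. Indeed, suppose that $W\in U$ misses $R_\alpha$.
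Choose $\alpha'\ge\alpha$ such that every $W\cap K_n$ depends only on
coordinates below $\alpha'$. Then $W\cap C_\alpha\subseteq Z_{\alpha'}$, so
$U\in\cl Z_{\alpha'}$, contrary to our assumption.

Take $W\in U$ disjoint from $Z_\alpha$. Each $W\cap K_n$ is covered by
finitely many of the clopen sets $\{z:\gamma\in z\}$ with $\gamma\ge\alpha$.
A row of height $<\alpha$ can contain such a $\gamma$ only in a tail, so
$\gamma$ determines its block. Hence there is a finite set $J_n$ of blocks
with
\[W\cap R^n_\alpha\subseteq\bigcup_{b\in J_n}\cl D^n_b.\]
Thus $U$ is in the closure of the countable discrete set
$D=\bigcup_n\bigcup_{b\in J_n}D^n_b$.

The set $F=\{y^n_b:n<\omega,\ b\in J_n\text{ short}\}$ is finite in each
summand, so it is closed and discrete in $X$. If $U\in\cl F$, we are done.
Otherwise take $W'\in U$ disjoint from $F$. Then $U\in\cl(D\cap W')$, and
$D\cap W'$ is closed in $X$ by \eqref{trace}.
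\end{proof}

\begin{remark}
\begin{enumerate}
\item The space $Y$ is nowhere separable. By \ref{cover}, each countable
subset of $K_n$ lies in some $C^n_\alpha$. This closed set misses
$D^n_{(\alpha',\omega_1)}$ for all $\alpha'\ge\alpha$, so it is nowhere
dense. Yet no point of $\beta Y\setminus Y$ is a weak $P$-point of $\beta Y$.
Van Mill \cite{vM} finds such weak $P$-points for every nonpseudocompact
space which is nowhere c.c.c.\ or nowhere of weight $\le\cc$. Our model will
therefore show that, in ZFC, his hypothesis cannot be weakened to ``nowhere
separable''.
\item Covering a remainder by a chain of $\omega_2$ closed sets, through a
pigeonhole argument with $\omega_1$ classes, is familiar from spaces without
remote points \cite{vDvM}. See \cite{D1,D2} for consistent separable spaces
without remote points.
\item To get (c) we shall declare selected finite intersections of clopen
sets to be empty. Hajnal, Juh\'asz and Szentmikl\'ossy \cite{HJS} and Shelah
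\cite{Sh} use relations of this kind to obtain c.c.c.\ algebras of large
density. Here the relations must also respect (b), and this is the purpose of
the function $\lambda$ below. A value $\lambda(w,u)=\zeta$ reserves the
finite set $u$ for the row $w$ against all relations of level below $\zeta$.
\end{enumerate}
\end{remark}

From now on $w$ denotes a triple $(n,b,i)$, where $b=(\beta,\theta)$. We
write $T_w=T_b\cup T_{b,i}$, and $\rho_w(\gamma)=\rho(\gamma,\beta)$ for
$\gamma\in M_b$. A set $z$ \emph{violates} a pair $(\gamma,\sigma)$ if
$\gamma\in z$ and $z$ matches the pattern $\sigma$.

\begin{definition}\label{forcing}
By recursion on $\xi\le\omega_1$ we define a forcing $\PP_\xi$ and, if
$\xi<\omega_1$, the promises of level $\xi$.

(1) A \emph{precondition} for $\PP_\xi$ is a tuple $p=(d,\lambda,\ell,E)$,
where:
\begin{itemize}
\item $d$ is a finite function into $\{0,1\}$, defined on pairs $(w,\gamma)$
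with $\gamma\in M_b$ and $\rho_w(\gamma)\le\xi$;
\item $\lambda$ is a finite function into the countable ordinals $\le\xi$,
defined on pairs $(w,u)$ with $u\subseteq M_b$ finite;
\item $\ell$ is a finite partial function from $\xi$ to $\omega$;
\item $E$ is a finite set of promises whose levels lie in $\dom\ell$.
\end{itemize}
We put $q\le p$ if $d^q\supseteq d^p$, $E^q\supseteq E^p$, and $\lambda^q$
and $\ell^q$ are defined and at least as large wherever $\lambda^p$ and
$\ell^p$, respectively, are defined.

If $d^p\cup d^q$ is a function, then $p\wedge q$ is obtained by taking unions
in the first and last components and pointwise maxima in the other two. The
restriction $p\rest\eta$ keeps the values $d(w,\gamma)$ with
$\rho_w(\gamma)\le\eta$, replaces $\lambda$ by $\min\{\lambda,\eta\}$ and
$\ell$ by $\ell\rest\eta$, and keeps the promises of level $<\eta$.

(2) A generic filter for $\PP_\eta$ determines the sets
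\[x^\eta_w=T_w\cup\{\gamma:d^p(w,\gamma)=1
\text{ for some $p$ in the filter}\}.\]
A \emph{promise of level} $\eta<\omega_1$ is a tuple
$e=(\eta,\alpha,A,B,\dot H)$, with $\alpha<\omega_2$, such that:
\begin{enumerate}
\item[(i)] $A\subseteq\omega_2$ is countable, and $\rho\le\eta$ on pairs from
$A$;
\item[(ii)] if $A$ meets a tail of a block $(\beta,\theta)$, then
$\beta\in A$, and either $\theta\le\eta$ or $\theta=\omega_1$;
\item[(iii)] $B\subseteq\alpha$ is countable, and $\rho(\gamma,\delta)>\eta$
for all $\gamma\in B$ and $\delta\in A\setminus\alpha$;
\item[(iv)] $\dot H$ is a nice $\PP_\eta$-name for a sequence
$\langle H_n:n<\omega\rangle$ of finite sets of pairs $(\gamma,\sigma)$,
where $\gamma\in B$ and $\sigma$ is a pattern with $\dom\sigma\subseteq A$
and $\tp(\sigma)\ge\alpha$;
\item[(v)] $\PP_\eta$ forces that if $(\gamma,\sigma)\in\dot H_n$ and
$w=(n,b,i)$, with $b$ of height $<\alpha$, then $x^\eta_w$ does not match
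$\sigma$.
\end{enumerate}

(3) For a precondition $p$ let
\begin{align*}
L^p_{w,\eta}&=T_w\cup\{\gamma:d(w,\gamma)=1,\ \rho_w(\gamma)\le\eta\},\\
\cU^p_{w,\eta}&=\{u:\lambda(w,u)>\eta\}.
\end{align*}
We call $p$ a \emph{condition} if the following hold.
\begin{enumerate}
\item[(C1)] $d(w,\gamma)=1$ if and only if there is $u\ni\gamma$ with
$\lambda(w,u)\ge\rho_w(\gamma)$.
\item[(C2)] If $\eta\in\dom\ell$, $w=(n,b,i)$ and
$\cU^p_{w,\eta}\ne\emptyset$, then $n<\ell(\eta)$.
\item[(C3)] If $e\in E$ has level $\eta$, then $p\rest\eta$ belongs to
$\PP_\eta$ and decides $\dot H_n$ for all $n<\ell(\eta)$.
\end{enumerate}
Denote the decided value by $H(e,n)$. Let $S(e,n)$ be the union of the sets
$\{\gamma\}\cup\dom\sigma$ for $(\gamma,\sigma)\in H(e,n)$. Given
$w=(n,b,i)$ with $n<\ell(\eta)$, write $L=L^p_{w,\eta}$ and
$\cU=\cU^p_{w,\eta}$. A \emph{threat} to $(e,w)$ in $p$ is a triple
$(\gamma,\sigma,u)$ with $(\gamma,\sigma)\in H(e,n)$ and
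$u\in\cU\cup\{\emptyset\}$ such that
\[\{\gamma\}\cup\sigma^{-1}(1)\subseteq L\cup\textstyle\bigcup\cU,\qquad
\tp(\sigma)\in L\cup u,\qquad \sigma^{-1}(0)\cap(L\cup u)=\emptyset.\]
The last requirement is:
\begin{enumerate}
\item[(C4)] If $e\in E$ has level $\eta$, $w=(n,b,i)$ and
$\cU^p_{w,\eta}\ne\emptyset$, then there is no threat to $(e,w)$, and
$d(w,\gamma)$ is defined for all $\gamma\in S(e,n)\cap M_b$ with
$\rho_w(\gamma)\le\eta$.
\end{enumerate}
Let $\PP_\xi$ be the set of these conditions, and let
$\PP=\PP_{\omega_1}=\bigcup_{\xi<\omega_1}\PP_\xi$. The \emph{generic array}
is given by $x^n_{b,i}=x_w=x^{\omega_1}_w$.
\end{definition}

For $\eta<\xi$, passing from $p$ to $p\rest\xi$ changes none of $p\rest\eta$,
$L^p_{w,\eta}$ and $\cU^p_{w,\eta}$. So each of (C1)--(C4) passes to
restrictions. This gives a way to avoid checking (C3).
\begin{enumerate}
\item[$(\dagger)$] Let $r$ be a precondition. Suppose that each $e\in E^r$,
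of level $\eta$ say, belongs to a condition $p\ge r$ with
$\ell^p(\eta)=\ell^r(\eta)$, and read the values $H(e,n)$ from $p$. If $r$
satisfies (C1), (C2) and (C4), then $r$ is a condition.
\end{enumerate}
Indeed, by induction on $\eta$ each $r\rest\eta$ is a condition. It extends
$p\rest\eta$, so it decides the same values.

\begin{proposition}\label{basic}
\begin{enumerate}
\item If $p\in\PP$, $q\in\PP_\xi$ and $q\le p\rest\xi$, then $p\wedge q$ is a
condition. The forcing $\PP_\xi$ is a complete suborder of $\PP$.
\item Setting an undefined value of $d$ equal to $0$ turns a condition into a
condition.
\item For $N<\omega$, every $p\in\PP_\xi$ has an extension in $\PP_\xi$ in
which all values of $\ell$ are at least $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The precondition $r=p\wedge q$ is defined and satisfies (C1). Since
$r\rest\xi=q$, clauses (C2) and (C4) hold at levels below $\xi$. For
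$\eta\ge\xi$ we have $\cU^r_{w,\eta}=\cU^p_{w,\eta}$, which gives (C2). If
this set is nonempty and $e\in E^p$ has level $\eta$, then $L^r_{w,\eta}$ and
$L^p_{w,\eta}$ agree on $S(e,n)$, by the last part of (C4) for $p$. So (C4)
holds, and $(\dagger)$ applies.

Moreover $p\le p\rest\xi$, and restriction preserves the order and is the
identity on $\PP_\xi$. Hence $\PP_\xi$ is a complete suborder.

(2) The sets $L$ and $\cU$ do not change. Apply $(\dagger)$.

(3) Use induction on $\xi$. We may assume that $\dom\ell^p$ is nonempty; let
$\eta$ be its maximum. Choose $q\le p\rest\eta$ in $\PP_\eta$ which decides
$\dot H_n$ for all $n<N$ and all promises of level $\eta$ in $p$. By the
induction hypothesis we may assume that all values of $\ell^q$ are at least
$N$. In $p\wedge q$ replace $\ell(\eta)$ by $\max\{\ell(\eta),N\}$. Then (C3)
holds by the choice of $q$, and no new instance of (C4) arises.
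\end{proof}

\begin{proposition}\label{kept}
Let $e=(\eta,\alpha,A,B,\dot H)$ be a promise and let $w=(n,b,i)$.
\begin{enumerate}
\item $\PP_\eta$ forces that $x^\eta_w$ violates no member of $\dot H_n$.
\item If $p\in\PP$, $e\in E^p$ and $n<\ell^p(\eta)$, then there is no threat
to $(e,w)$ in $p$.
\item Every condition containing $e$ forces that $x_w$ violates no member of
$\dot H_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta$ be the height of $b$.

(1) Suppose that $x^\eta_w$ violates $(\gamma,\sigma)\in H_n$, and let
$\delta=\tp(\sigma)$. By (v), $\beta\ge\alpha$. So $\gamma<\beta$, and
$\gamma\in x^\eta_w$ gives $\rho(\gamma,\beta)\le\eta$. If $\delta\in T_w$,
then $\beta\in A\setminus\alpha$ by (ii), contradicting (iii). Otherwise
$\delta<\beta$ and $\rho(\delta,\beta)\le\eta$. Then
$\rho(\gamma,\delta)\le\eta$ by $(\rho3)$, again contradicting (iii).

(2) By (C4) we may assume that $\cU^p_{w,\eta}=\emptyset$. A threat then
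means that $L^p_{w,\eta}$ violates a member of $H(e,n)$. By adding zeros to
$p\rest\eta$ we can force that $x^\eta_w$ and $L^p_{w,\eta}$ agree on
$S(e,n)$. This contradicts (1).

(3) Work in an extension by a generic filter one of whose members contains
$e$. Suppose that $x_w$ violates $(\gamma,\sigma)\in H_n$. By (1),
$x_w\ne x^\eta_w$. So by (C1) the filter contains a condition $p$ such that
$e\in E^p$, the set $\cU=\cU^p_{w,\eta}$ is nonempty, and $d^p(w,k)=1$ for
all $k\in(\{\gamma\}\cup\sigma^{-1}(1))\cap M_b$. By (C2) and (C3),
$(\gamma,\sigma)\in H(e,n)$.

Put $L=L^p_{w,\eta}$ and $\delta=\tp(\sigma)$. Then $L\subseteq x_w$, and
$\{\gamma\}\cup\sigma^{-1}(1)\subseteq L\cup\bigcup\cU$ by (C1). If
$\delta\in L$, then $(\gamma,\sigma,\emptyset)$ is a threat. Otherwise (C1)
gives $u\ni\delta$ with $\lambda^p(w,u)\ge\rho_w(\delta)>\eta$. By (i) and
$(\rho2)$, every $k\in u\cap\dom\sigma$ has
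$\rho_w(k)\le\rho_w(\delta)$, and so belongs to $x_w$ by (C1). Thus $u$
misses $\sigma^{-1}(0)$, and $(\gamma,\sigma,u)$ is a threat. Both cases
contradict (C4).
\end{proof}

\begin{proposition}\label{ccc}
$\PP$ satisfies the c.c.c.
\end{proposition}

\begin{proof}
Let $p_\nu\in\PP$ for $\nu<\omega_1$. We may assume that there is $N$ such
that $n<N$ whenever $w=(n,b,i)$ occurs in some $\lambda^{p_\nu}$. By
\ref{basic}(3) choose $p'_\nu=(d_\nu,\lambda_\nu,\ell_\nu,E_\nu)\le p_\nu$
with all values of $\ell_\nu$ at least $N$.

Let $J_\nu$ be the finite set of blocks which occur in $d_\nu$ or
$\lambda_\nu$, or which have a tail meeting one of the sets $S(e,n)$ of
$p'_\nu$. Let $W_\nu\subseteq\omega_2$ be a finite set containing these sets
$S(e,n)$, the heights of the blocks in $J_\nu$, every $\gamma$ with some
$(w,\gamma)\in\dom d_\nu$, and every element of a set $u$ with some
$(w,u)\in\dom\lambda_\nu$.

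We may assume that the sets $J_\nu$, $W_\nu$ and $\dom\ell_\nu$ form
$\Delta$-systems. Let $J$ and $W$ be the roots of the first two. The heights
of the blocks in $J$ lie in $W$. Fix $\xi<\omega_1$ above the third root and
above all values of $\rho$ on pairs from $W$. By $(\rho1)$, after discarding
countably many indices we have:
\begin{enumerate}
\item[$(*)$] if $k\in W_\nu$, $\delta\in W$, $k<\delta$ and
$\rho(k,\delta)\le\xi$, then $k\in W$.
\end{enumerate}
Each of the following objects has only countably many possible values, so we
may assume that none of them depends on $\nu$:
\begin{enumerate}
\item[$(*)_1$] $\ell_\nu\rest\xi$;
\item[$(*)_2$] the restriction of $d_\nu$ to the pairs $(w,\gamma)$ with
$b\in J$ and $\gamma\in W$;
\item[$(*)_3$] the set of triples $(w,u\cap W,\min\{\lambda_\nu(w,u),\xi\})$
with $b\in J$;
\item[$(*)_4$] the set of $(\eta,n,\gamma,\sigma)$ such that $\eta<\xi$,
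$n<\ell_\nu(\eta)$, $\{\gamma\}\cup\dom\sigma\subseteq W$, and
$(\gamma,\sigma)\in H(e,n)$ for some $e\in E_\nu$ of level $\eta$.
\end{enumerate}
Fix $\mu$. Choose $\nu\ne\mu$ such that every element of
$\dom\ell_\nu\setminus\xi$ is above $\dom\ell_\mu$ and above all values of
$\lambda_\mu$. By \ref{basic}(1),
\[q=p_\nu\wedge(p'_\nu\rest\xi)\]
is a condition. The objects $(*)_1$--$(*)_4$ are the same for $q$ as for
$p'_\nu$. By $(*)_2$ the precondition $r=p'_\mu\wedge q$ is defined, and it
satisfies (C1).

We check (C2) for $r$. At levels below $\xi$ it follows from $(*)_1$. Let
$\eta\ge\xi$ be in $\dom\ell_\mu$. A value of $\lambda^q$ above $\eta$ comes
from $p_\nu$, so the corresponding $n$ is less than $N\le\ell_\mu(\eta)$.
Finally, if $\eta\ge\xi$ is in $\dom\ell^q$, then no value of $\lambda_\mu$
is above $\eta$.

\begin{claim}
There are no threats in $r$.
\end{claim}

\noindent{\em Proof of the claim:}\quad Let $p$ be one of $p'_\mu,q$ and let
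$p^*$ be the other. Suppose that $e\in E^p$ has level $\eta$, that
$w=(n,b,i)$ with $n<\ell^p(\eta)=\ell^r(\eta)$, and that $(\gamma,\sigma,u)$
is a threat to $(e,w)$ in $r$. Put $S=S(e,n)$ and $\delta=\tp(\sigma)$. An
element of $S$ which occurs in $d^{p^*}$ or $\lambda^{p^*}$ lies in $W$. By
$(*)$ and (i),
\begin{equation}\label{root}
\text{if $\eta<\xi$ and $\delta\in W$, then $\dom\sigma\subseteq W$.}
\end{equation}
Let $J^*$ be the one of $J_\mu,J_\nu$ which belongs to $p^*$. In each case we
find a threat in $p$ or in $p^*$, contradicting \ref{kept}(2).

\emph{Case 1: $b\notin J^*$.} The sets $L_{w,\eta}$ and $\cU_{w,\eta}$ are
the same for $r$ and $p$. So we have a threat in $p$.

\emph{Case 2: $b\in J^*\setminus J$.} Now these sets are the same for $r$ and
$p^*$, and the tails of $b$ miss $S$. Hence $\gamma,\delta\in W$. By (iii),
$\eta<\rho(\gamma,\delta)<\xi$. By \eqref{root} and $(*)_4$, the condition
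$p^*$ contains a promise $e^*$ of level $\eta$ with
$(\gamma,\sigma)\in H(e^*,n)$. So we have a threat to $(e^*,w)$ in $p^*$.

\emph{Case 3: $b\in J$.} By $(*)_2$, the sets $L^r_{w,\eta}$ and
$L=L^p_{w,\eta}$ agree on $S$.

Suppose first that $\eta\ge\xi$. Every $v\in\cU^{p^*}_{w,\eta}$ satisfies
$v\cap S\subseteq v\cap W\subseteq L$, by (C1), $(*)_2$ and the choice of
$\xi$. So we get a threat in $p$, after replacing $u$ by $\emptyset$ if
$u\in\cU^{p^*}_{w,\eta}$.

Suppose next that $\eta<\xi$. By $(*)_3$, for every
$v\in\cU^{p^*}_{w,\eta}$ there is $v'\in\cU^p_{w,\eta}$ with
$v'\cap W=v\cap W$. Hence
$\{\gamma\}\cup\sigma^{-1}(1)\subseteq L\cup\bigcup\cU^p_{w,\eta}$. If
$\delta\in L$, then $(\gamma,\sigma,\emptyset)$ is a threat in $p$. If
$u\in\cU^p_{w,\eta}$, then $(\gamma,\sigma,u)$ is one. In the remaining case
$\delta\in u\in\cU^{p^*}_{w,\eta}$, so $\delta\in W$. By \eqref{root}, $u$
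and $u'$ agree on $\dom\sigma$, and $(\gamma,\sigma,u')$ is a threat in $p$.
\medskip

Add zeros to $d^r$ at the finitely many places where (C4) requires a value
and none is present. By $(\dagger)$ the result is a condition. It extends
both $p_\mu$ and $p_\nu$.
\end{proof}

\begin{theorem}\label{generic}
Assume CH. Then $\PP$ forces that the generic array satisfies {\rm(a)--(c)}
of \ref{ml}.
\end{theorem}

\begin{proof}
By \ref{ccc}, cardinals are preserved and every $\PP_\xi$ is c.c.c.

(a) We have $\aleph_2^{\aleph_0}=\aleph_2$. Counting nice names gives
$|\PP_\xi|\le\aleph_2$ by induction on $\xi$, and then $\cc\le\aleph_2$ in
the extension.

(b) Let $p\in\PP$, let $w_0=(n,b_0,i_0)$, let $b=(\beta,\theta)$ be a block,
and let $S\subseteq\omega_2$ be finite. By \ref{basic}(3) assume that all
values of $\ell^p$ exceed $n$. Enlarge $S$ to contain $S(e,n)$ for all
$e\in E^p$. After adding zeros, $p$ decides $x_{w_0}\cap S$; call this set
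$y$.

Choose $i$ such that $w=(n,b,i)$ does not occur in $d^p$ or $\lambda^p$ and
$T_{b,i}\cap S=\emptyset$. Put $v=y\cap M_b$, and let $\zeta$ be the maximum
of $\rho_w$ on $v$, or $0$ if $v$ is empty. So $\zeta\le\theta$. Extend $p$
to a precondition $r$ by putting $\lambda(w,v)=\zeta$ and letting
$d(w,\cdot)$ be the characteristic function of $v$ on $S\cap M_b$. If $r$ is
a condition, it forces that $x_w$ agrees with $(x_{w_0}\cap M_b)\cup T_b$ on
$S$, and (b) follows by density.

By $(\dagger)$ we only have to exclude a threat $(\gamma,\sigma,u)$ to
$(e,w)$, where $e=(\eta,\alpha,A,B,\dot H)\in E^p$ and $\eta<\zeta$. Here
$u\in\{\emptyset,v\}$. Let $\delta=\tp(\sigma)$ and $L=L^r_{w,\eta}$. If $b$
is short, then $\eta<\theta$, so $A$ misses the tails of $b$ by (ii). If $b$
is long, then $T_w$ misses $S$. In both cases $\delta\notin T_w$, so
$\delta\in v$. Hence $\{\gamma\}\cup\dom\sigma\subseteq\beta$, and
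$\{\gamma\}\cup\sigma^{-1}(1)\subseteq v\subseteq y$.

By \ref{kept}(3), $y$ does not violate $(\gamma,\sigma)$. So there is
$k\in y$ with $\sigma(k)=0$. Then $k<\delta$, and by (i) and $(\rho2)$,
\[\rho(k,\beta)\le\max\{\eta,\rho(\delta,\beta)\}\le\zeta\le\theta.\]
Thus $k\in v$, which rules out $u=v$. If $u=\emptyset$, then $\delta\in L$.
The same inequality now gives $\rho(k,\beta)\le\eta$, so $k\in L$. This rules
out $u=\emptyset$ as well.

(c) Let $p\in\PP$, and let $\dot\Sigma^\alpha$ name
$\langle\Sigma^\alpha_n:n<\omega\rangle$. We may assume that every condition
forces the hypothesis of (c), by using empty sets where it fails.

By the c.c.c.\ there is a countable set $A_\alpha$ which is forced to contain
the domains of all patterns in all $\dot\Sigma^\alpha_n$. Enlarge it so that
it contains the height of every block which has a tail meeting it. Choose
$\eta_\alpha<\omega_1$ such that (i) and (ii) hold for $A_\alpha$ and
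$\eta_\alpha$, and such that $\PP_{\eta_\alpha}$ contains $p$ and the
countably many conditions occurring in a nice name for $\dot\Sigma^\alpha$.

One value $\eta$ is equal to $\eta_\alpha$ for $\aleph_2$ many $\alpha$. From
these choose an increasing sequence
$\langle\alpha_\nu:\nu\le\omega_1\rangle$ with
$A_{\alpha_\mu}\subseteq\alpha_\nu$ for $\mu<\nu$. Put
$\alpha'=\alpha_{\omega_1}$. By $(\rho1)$ the set
\[\{\gamma<\alpha':\rho(\gamma,\delta)\le\eta
\text{ for some }\delta\in A_{\alpha'}\setminus\alpha'\}\]
is countable. The sets $A_{\alpha_\nu}\setminus\alpha_\nu$, for
$\nu<\omega_1$, are pairwise disjoint. So one of them, say
$B=A_\alpha\setminus\alpha$, misses it. Let $\dot H$ be a nice
$\PP_\eta$-name for the sequence of sets
\[H_n=\{(\tp(\tau),\sigma):\tau\in\Sigma^\alpha_n,\
\sigma\in\Sigma^{\alpha'}_n\}.\]

Then $e=(\eta,\alpha',A_{\alpha'},B,\dot H)$ satisfies (i)--(iv). Since
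$\PP_\eta$ is a complete suborder of $\PP$, we may check (v) in an extension
by $\PP$. Suppose that $w=(n,b,i)$, that $b$ has height $\beta<\alpha'$, and
that $x^\eta_w$ matches $\sigma\in\Sigma^{\alpha'}_n$. Then
$\tp(\sigma)\in T_w$, so $\beta\in A_{\alpha'}$. By (i),
$\rho(k,\beta)\le\eta$ for all $k\in\dom\sigma\cap\beta$. So $x_w$ agrees
with $x^\eta_w$ on $\dom\sigma$ and matches $\sigma$, contrary to the
hypothesis of (c).

Thus $e$ is a promise. Add it to $p$ and put $\ell(\eta)=0$. As
$p\in\PP_\eta$, all sets $\cU^p_{w,\eta}$ are empty, and the result is a
condition. By \ref{kept}(3) it forces that $\alpha$ and $\alpha'$ are as
required.
\end{proof}

\begin{conclusion}
The statement that every crowded nonpseudocompact space has an $\omega$-far
point is independent of ZFC, and it can fail for a c.c.c.\ space.
\end{conclusion}

\begin{proof}
Both CH and $\square_{\omega_1}$ hold in the constructible universe. Forcing
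over it with $\PP$ and applying \ref{generic} and \ref{ml} proves Theorem
\ref{main}.

On the other hand, assume Martin's Axiom. By \cite{vM}, every
nonpseudocompact space $X$ has a point $x\in\beta X\setminus X$ which is not
in the closure of any countable nowhere dense subset of
$\beta X\setminus\{x\}$. If $X$ is crowded, its closed discrete subsets are
nowhere dense, so $x$ is $\omega$-far.
\end{proof}

\section{Getting $\omega$-far points in normal spaces when
$\cc<\aleph_\omega$}

In a normal space, an $\omega$-far point of a closed subspace is an
$\omega$-far point of the whole space. So we are free to pass to crowded
closed subspaces of least $\pi$-weight. On these we build linked families,
following the method of \cite{CS,vD2}. For countable crowded spaces, Dow and
Hern\'andez-Guti\'errez \cite{DH} obtained far points by that method when the
$\pi$-weight has uncountable cofinality, and also when
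$\cc\le\aleph_{\omega+1}$.

\begin{proposition}\label{linked}
Let $1\le n<\omega$ and assume that:
\begin{enumerate}
\item[(a)] $Y$ is a crowded Lindel\"of space whose $\pi$-weight $\kappa$ is
regular and uncountable;
\item[(b)] every nonempty crowded subspace of $Y$ has $\pi$-weight at least
$\kappa$.
\end{enumerate}
Then one can assign to each closed discrete $D\subseteq Y$ a closed set
$F_D\subseteq Y\setminus D$ so that any $n$ of the sets $F_D$ have a common
point.
\end{proposition}

\begin{proof}
The set $S$ of points of $\pi$-character $<\kappa$ is nowhere dense. For
suppose that it is dense in a nonempty open set $O$. For $x\in S\cap O$ fix a
local $\pi$-base $\mathcal P_x$ of size $<\kappa$ consisting of subsets of
$O$. Closing off in $\omega$ steps, we get a nonempty $Q\subseteq S\cap O$ of
size $<\kappa$ such that each member of $\bigcup_{x\in Q}\mathcal P_x$
contains two points of $Q$. Then $Q$ is crowded and has $\pi$-weight
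$<\kappa$, contradicting (b).

Replace $Y$ by a nonempty regular closed set disjoint from $S$. Now every
point has $\pi$-character $\kappa$.

\begin{claim}
Let $\mathcal A$ be a family of fewer than $\kappa$ nonempty open sets and
let $m<\omega$. There is a countable open cover $\mathcal V$ of $Y$ such that
no member of $\mathcal A$ is covered by the closures of at most $m$ members
of $\mathcal V$.
\end{claim}

\noindent{\em Proof of the claim:}\quad For $m=0$ take $\{Y\}$. Suppose that
$\mathcal V$ works for $m$. Let $\mathcal A'$ consist of the sets obtained
from a member of $\mathcal A$ by removing the closures of at most $m$ members
of $\mathcal V$. It is a family of fewer than $\kappa$ nonempty open sets. So
every point has an open neighbourhood, contained in a member of $\mathcal V$,
whose closure contains no member of $\mathcal A'$. Countably many of these
neighbourhoods cover $Y$, and this cover works for $m+1$.
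\medskip

Let $\{P_\alpha:\alpha<\kappa\}$ be a $\pi$-base. For $\delta<\kappa$ let
$\mathcal V_\delta$ be given by the claim for $\{P_\alpha:\alpha<\delta\}$
and $m=n$. There is a club $C$ of nonzero ordinals $\delta<\kappa$ with the
following property: if $\alpha<\varepsilon<\delta$, then for any $n$ or fewer
members of $\mathcal V_\varepsilon$, some $P_\beta\subseteq P_\alpha$ with
$\beta<\delta$ misses all of them.

Let $D$ be closed and discrete. As $Y$ is paracompact, there is a discrete
family of open sets $O_x\ni x$, for $x\in D$. For each $\alpha$ choose
$h_D(\alpha)$ such that $P_{h_D(\alpha)}$ is contained in $P_\alpha$ and
meets at most one $O_x$. Take $\delta_D\in C$ closed under $h_D$. Choose
$V_x\in\mathcal V_{\delta_D}$ containing $x$, and put
\[F_D=Y\setminus\bigcup_{x\in D}(O_x\cap V_x).\]

Given $n$ sets $D$, we go through the values $\delta_D$ in increasing order.
On reaching a value $\delta$ we have $\alpha<\delta$ such that
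$P_\alpha\subseteq F_D$ for all our sets with $\delta_D<\delta$; initially
$\alpha=0$. Apply in turn the functions $h_D$ with $\delta_D=\delta$. This
gives $\alpha'<\delta$ such that $P_{\alpha'}\subseteq P_\alpha$ and, for
each such $D$, the set $P_{\alpha'}\setminus F_D$ lies in a single member of
$\mathcal V_\delta$. Some $P_\beta\subseteq P_{\alpha'}$ misses these
members, and we can take $\beta$ below the next element of $C$. After the
last step we have a nonempty open set contained in all $n$ sets $F_D$.
\end{proof}

\begin{theorem}\label{normal}
If $\cc<\aleph_\omega$, then every crowded noncompact normal space $X$ has an
$\omega$-far point.
\end{theorem}

\begin{proof}
Normal spaces which are not Lindel\"of have $\omega$-far points by
\cite{vD1}. So let $X$ be Lindel\"of. Then it is not pseudocompact, and it
has a discrete family $\{O_n:n<\omega\}$ of nonempty open sets. Choose a
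nonempty crowded closed $Y_n\subseteq\cl O_n$ of least possible $\pi$-weight
$\kappa_n$. Taking closures does not change $\pi$-weight, so every nonempty
crowded subspace of $Y_n$ has $\pi$-weight at least $\kappa_n$.

Pass to a subsequence for which one of the three cases below holds, and let
$Y=\bigcup_nY_n$. This is a closed, crowded, nonpseudocompact subspace. By
normality $\cl_{\beta X}Y=\beta Y$, and
$\cl_{\beta X}D\cap\cl_{\beta X}Y=\cl_{\beta X}(D\cap Y)$ for closed
$D\subseteq X$. So it is enough to find an $\omega$-far point of $Y$.

\emph{Case 1: every $\kappa_n$ is countable.} By \cite{CS,vD2}, a
nonpseudocompact space of countable $\pi$-weight has a point in its remainder
which is in the closure of none of its nowhere dense subsets. Such a point is
$\omega$-far for $Y$.

\emph{Case 2: every $\kappa_n$ exceeds $\cc$.} Then $Y$ is nowhere of weight
$\le\cc$. By \cite{vM}, some $x\in\beta Y\setminus Y$ is in the closure of no
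countable subset of $\beta Y\setminus\{x\}$.

\emph{Case 3: $\aleph_0<\kappa_n\le\cc$ for every $n$.} Then each $\kappa_n$
is regular. Apply \ref{linked} to $Y_n$ and $n+1$. For closed discrete
$D\subseteq Y$ let $F_D$ be the union over $n$ of the sets assigned to
$D\cap Y_n$. The sets $F_D$ are closed and have the finite intersection
property, so some $x\in\beta Y$ is in the closure of each of them. By
normality $x\notin\cl_{\beta Y}D$ for every closed discrete $D$. Since
singletons are closed and discrete, $x\notin Y$.
\end{proof}

\begin{remark}
In the model of Section 1 we have $\cc\le\aleph_2$. So in that model van
Douwen's problem has a negative answer for Tychonoff spaces and a positive
answer for normal spaces.
\end{remark}

\end{document}
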